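\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Good acyclic orientations of 4-connected graphs and of 2T-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is {\bf good} if it has an acyclic orientation containing an out-branching and an in-branching with no common arc. Bang-Jensen and Kriesell proved that 4-regular 4-connected graphs are good. We show that all 4-connected graphs are good, as are all graphs that are both 3-connected and 4-edge-connected, and that the two roots can be prescribed. This is best possible: recognizing good graphs is NP-complete for 3-connected graphs, and for 2-connected graphs of arbitrarily high edge-connectivity. We also find the threshold for the degree. A graph of maximum degree at most 4 is good if and only if it has two edge-disjoint spanning trees, whereas the problem is NP-complete for maximum degree 5. For {\bf 2T-graphs}, that is, edge-disjoint unions of two spanning trees, we give a characterization and a polynomial algorithm. These results answer all four problems posed by Bang-Jensen and Kriesell.

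\medskip
\noindent{\bf Keywords:} acyclic orientation, out-branching, in-branching, 2T-graph, quartic, 2-strong orientation, polynomial algorithm, NP-completeness.
\end{abstract}

\section{Introduction}

An {\bf out-branching} rooted at $s$ in a digraph is a spanning tree whose arcs are all directed away from $s$. An {\bf in-branching} rooted at $t$ is a spanning tree whose arcs are all directed towards $t$. An acyclic orientation is {\bf good} if it contains an out-branching and an in-branching which are arc-disjoint, and a graph is {\bf good} if it has a good orientation. As in \cite{BK}, a graph has {\bf property (*)} if, for all distinct vertices $s,t$, it has a good orientation with these roots.

A {\bf 2T-graph} is a graph on at least two vertices that is the edge-disjoint union of two spanning trees. Every good graph has a spanning good 2T-subgraph. A {\bf quartic} is a simple 2T-graph with all degrees in $\{3,4\}$, and its four vertices of degree 3 are its {\bf transits}.

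The study of good graphs was begun by Bang-Jensen, Bessy, Huang and Kriesell \cite{BBHK}. They proved that generic circuits (2T-graphs with no proper 2T-subgraph) have property (*), and noted that no polynomial algorithm for recognizing good graphs was known. By an analysis of quartics, Bang-Jensen and Kriesell then obtained the following.

\begin{theorem}\cite{BK}\label{thm:BK}
Every 4-regular 4-connected graph has property (*).
\end{theorem}

They left open the complexity of recognizing good 2T-graphs, and they posed four problems.
\begin{itemize}
\item[(P1)] Does each quartic have a good orientation whose roots are transits?
\item[(P2)] Are 2-connected graphs of sufficiently high edge-connectivity good?
\item[(P3)] Are graphs of sufficiently high connectivity good?
\item[(P4)] Can one test in polynomial time whether a quartic has a good orientation rooted at two given transits?
\end{itemize}

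Our approach is to direct each edge of the two branchings towards the vertex that it serves, which amounts to reversing the in-branching. By a known lemma on directed $s$-$t$ numberings \cite{CR,Plehn}, acyclicity can then be exchanged for a vertex-connectivity condition. This brings in the following theorem of Thomassen, in which parallel edges are allowed (see also \cite{HS}). A digraph $D$ on at least three vertices is {\bf 2-strong} if $D-v$ is strongly connected for every vertex $v$.

\begin{theorem}\cite{Tho}\label{thm:Tho}
A graph $G$ on at least three vertices has a 2-strong orientation if and only if $G$ is 4-edge-connected and $G-v$ is 2-edge-connected for every vertex $v$.
\end{theorem}

In Section \ref{sec:conn} we deduce that these graphs have property (*). Thus regularity can be dropped from Theorem \ref{thm:BK}, and (P3) holds with connectivity 4. In Section \ref{sec:2T} we reduce the problem for arbitrary 2T-graphs to bipartite matching, which answers (P4). In Section \ref{sec:four} we characterize the good graphs of maximum degree at most 4 and answer (P1) affirmatively. These two sections do not use Theorem \ref{thm:Tho}.

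In Section \ref{sec:NP} we show that the problem becomes NP-complete as soon as the connectivity or degree hypothesis is relaxed. In particular, the answer to (P2) is negative. The closest earlier hardness results concern $k$-strong orientations of graphs for $k\ge3$ \cite{DG} and 2-strong orientations of mixed graphs \cite{HS}.

\section{Notation and Preliminaries}

Graphs are finite and loopless, have at least two vertices, and may have parallel edges. For a vertex set $X$, let $i(X)$ be the number of edges with both ends in $X$ and $d(X)$ the number with exactly one end in $X$. In a digraph, an {\bf in-neighbour of $X$} is a vertex outside $X$ which sends an arc to $X$.

We use the $(s,t)$-triples of \cite{BK} in the following form. An {\bf $(s,t)$-triple} $(\le,I,O)$ of $G$ consists of a total order of $V(G)$ with minimum $s$ and maximum $t$, together with the following edges, all distinct:
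\begin{itemize}
\item for each $v\ne s$, an edge from $v$ to a smaller vertex, the {\bf down-edge} of $v$;
\item for each $v\ne t$, an edge from $v$ to a larger vertex, the {\bf up-edge} of $v$.
\end{itemize}
The down-edges form a spanning tree $O$ and the up-edges form a spanning tree $I$. If all edges are directed from the smaller to the larger end, then $O$ becomes an out-branching and $I$ an in-branching. So $G$ has an $(s,t)$-triple exactly when it has a good orientation with roots $s,t$. Reversing the order and exchanging $I$ and $O$ gives a $(t,s)$-triple.

The graph $K_4$, ordered $1<2<3<4$, has the two triples
\begin{equation}\label{eq:K4}
\begin{aligned}
O&=\{12,23,14\}, & I&=\{13,24,34\};\\
O&=\{12,13,24\}, & I&=\{14,23,34\}.
\end{aligned}
\end{equation}
Hence $K_4$ has property (*). Note that the down-edge of the vertex 4 is different in the two triples.

The next lemma is the substitution argument used in \cite{BK}.

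\begin{lemma}\label{lem:subst}
Let $H$ be a subgraph of $G$ with property (*), and let $G/H$ arise by contracting $V(H)$ to a vertex $h$. Consider a triple of $G/H$ and distinct $a,b\in V(H)$. Suppose that the down-edge of $h$, if there is one, ends at $a$ in $G$, and that the up-edge of $h$, if there is one, ends at $b$. Then $G$ has a triple with the same roots, except that $h$ is replaced by $a$ if it is the minimum and by $b$ if it is the maximum.
\end{lemma}

\begin{proof}
Take an $(a,b)$-triple of $H$ and insert its order in place of $h$. Keep the edges chosen in both triples, giving the down-edge of $h$ to $a$ and the up-edge of $h$ to $b$.
\end{proof}

\section{Every 4-connected graph is good}\label{sec:conn}

\begin{definition}
Let $s,t$ be distinct vertices of a digraph $D$. We call $D$ {\bf $(s,t)$-rooted} if
\begin{itemize}
\item[(R1)] every vertex has in-degree at least 1, and
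\item[(R2)] every non-empty $X\subseteq V(D)\setminus\{s,t\}$ has at least two in-neighbours.
\end{itemize}
\end{definition}

Condition (R2) is equivalent to
\begin{itemize}
\item[(R2$'$)] for every vertex $w$, each vertex of $D-w$ can be reached in $D-w$ from $\{s,t\}\setminus\{w\}$.
\end{itemize}
Indeed, the vertices of $D-w$ that cannot be reached form a set which avoids $s,t$ and has no in-neighbour other than $w$. Conversely, no vertex of such a set can be reached if $w$ lies outside it.

The following is the directed $s$-$t$ numbering lemma of Plehn \cite{Plehn} and of Cheriyan and Reif \cite{CR}. It is closely related to Whitty's theorem on independent branchings \cite{Whi}. We include a proof for completeness.

\begin{lemma}\label{lem:number}
If $D$ satisfies (R2), then one can find in polynomial time a total order of $V(D)$ with minimum $s$ and maximum $t$ in which every other vertex has a smaller and a larger in-neighbour.
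\end{lemma}

\begin{proof}
We use induction, the case of two vertices being trivial. By (R2$'$), $D-s$ has an out-branching $T$ rooted at $t$, and $s$ has an out-neighbour different from $t$. Among these out-neighbours choose $v$ of maximum depth in $T$. Let $D'$ arise from $D$ by identifying $v$ with $s$ and deleting loops.

If a set $X$ violates (R2) in $D'$, then its in-neighbours in $D$ are exactly $s$ and $v$. Every path of $T$ from $t$ to $X$ then passes through $v$, so $X$ consists of proper descendants of $v$. But $X$ contains an out-neighbour of $s$, contrary to the choice of $v$.

So $D'$ satisfies (R2). Order $D'$ by induction and insert $v$ immediately after $s$. Then $s$ is a smaller in-neighbour of $v$, and the parent of $v$ in $T$ is a larger one. The remaining vertices keep the required in-neighbours.
\end{proof}

Given a triple of $G$, an {\bf associated orientation} is obtained by directing the down-edge and the up-edge of each vertex $v$ towards $v$, and all unused edges arbitrarily.

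\begin{theorem}\label{thm:equiv}
A graph has an $(s,t)$-triple if and only if it has an $(s,t)$-rooted orientation. Every orientation associated with an $(s,t)$-triple is $(s,t)$-rooted, and from an $(s,t)$-rooted orientation one can find an $(s,t)$-triple in polynomial time.
\end{theorem}

\begin{proof}
An associated orientation clearly satisfies (R1). If $X$ is non-empty and avoids $s,t$, then the down-edge of $\min X$ and the up-edge of $\max X$ come from distinct vertices outside $X$. This gives (R2).

Conversely, let $D$ be $(s,t)$-rooted and take the order of Lemma \ref{lem:number}. By this lemma and (R1), each $v\ne s$ is the head of an arc from a smaller vertex, and each $v\ne t$ is the head of an arc from a larger vertex. Choose such arcs as the down-edge and the up-edge of $v$. Arcs chosen at different vertices have different heads, and two arcs chosen at the same vertex have different tails. So all chosen edges are distinct.
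\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a 4-edge-connected graph on at least three vertices such that $G-v$ is 2-edge-connected for every vertex $v$. Then $G$ has property (*).
\end{theorem}

\begin{proof}
By Theorem \ref{thm:Tho}, $G$ has a 2-strong orientation. This satisfies (R1) and (R2$'$) for all $s\ne t$, so Theorem \ref{thm:equiv} applies.
\end{proof}

\begin{corollary}\label{cor:main}
A graph has property (*) if it is
\begin{itemize}
\item[(a)] 4-connected, or
\item[(b)] 3-connected and 4-edge-connected, or
\item[(c)] 4-edge-connected and of maximum degree at most 5.
\end{itemize}
\end{corollary}

\begin{proof}
Cases (a) and (b) are immediate. In case (c) we may assume that there are at least three vertices. If $V(G)\setminus\{v\}$ had a partition into non-empty sets $X,X'$ joined by at most one edge, then $8\le d(X)+d(X')\le 2+5$, which is absurd.
\end{proof}

\section{2T-graphs}\label{sec:2T}

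In this section $G=(V,E)$ is a 2T-graph. Thus $i(X)\le2|X|-2$ for every non-empty $X\subseteq V$, with equality for $X=V$. Call $X$ {\bf tight} if $|X|\ge2$ and $i(X)=2|X|-2$. A {\bf cell at $v$} is a set which is minimal among the tight sets containing $v$. Every vertex has at least one cell.

\begin{lemma}\label{lem:cells}
Let $v\in V$.
\begin{itemize}
\item[(a)] Two distinct cells at $v$ have only $v$ in common.
\item[(b)] If $Y$ is a cell at $v$, then at least two edges join $v$ to $Y\setminus\{v\}$.
\item[(c)] The cells at $v$ can be found in polynomial time.
\end{itemize}
\end{lemma}

\begin{proof}
If tight sets $Y,Y'$ share at least two vertices, then $i(Y)+i(Y')\le i(Y\cap Y')+i(Y\cup Y')$ shows that $Y\cap Y'$ is tight. This gives (a). Part (b) follows from $i(Y\setminus\{v\})\le 2|Y|-4$.

For (c) we use a standard orientation argument. Split $E$ into two spanning trees, which can be done in polynomial time by matroid partitioning. For $u\ne v$, direct one tree away from $u$ and the other away from $v$. Then $u,v$ have in-degree 1 and all other vertices have in-degree 2. So a set containing $u$ and $v$ is tight if and only if no arc enters it. The smallest such set $T(u,v)$ consists of the vertices from which $u$ or $v$ can be reached. The cells at $v$ are the minimal members of $\{T(u,v):u\ne v\}$.
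\end{proof}

The key observation is that in a 2T-graph, once the in-degrees are fixed, (R2) can be checked at each vertex separately.

\begin{lemma}\label{lem:local}
Let $D$ be an orientation of $G$ in which $s$ and $t$ have in-degree 1 and all other vertices have in-degree 2. Then $D$ is $(s,t)$-rooted if and only if every vertex $v$ has an in-neighbour in each cell at $v$.
\end{lemma}

\begin{proof}
Suppose that $v$ has no in-neighbour in a cell $Y$ at $v$, and put $X=Y\setminus\{v\}$. All $2|X|$ edges inside $Y$ have their heads in $X$. Hence every vertex of $X$ has in-degree 2 and all its in-neighbours lie in $Y$. So $X$ avoids $s,t$ and violates (R2).

Conversely, suppose that $X$ violates (R2), and let $v\notin X$ be such that $X$ has no in-neighbour other than $v$. The $2|X|$ arcs with head in $X$ all lie inside $Y=X\cup\{v\}$. As $i(Y)\le2|X|$, the set $Y$ is tight and contains no further arc. So $Y$ contains a cell at $v$, but no in-neighbour of $v$.
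\end{proof}

Suppose that every vertex has at most two cells. We give each vertex $v$ exactly two {\bf slots}: a {\bf cell slot} $(v,Y)$ for each cell $Y$ at $v$ and, if there is only one cell, a {\bf free slot}. Let $B(G)$ be the bipartite graph with $E$ on one side and the slots on the other, defined as follows. The free slot of $v$ is adjacent to all edges at $v$. The slot $(v,Y)$ is adjacent to the edges joining $v$ to $Y\setminus\{v\}$.

\begin{theorem}\label{thm:2T}
Let $G$ be a 2T-graph. If some vertex has three or more cells, then $G$ is not good. Otherwise the following holds.
\begin{itemize}
\item[(a)] $G$ has an $(s,t)$-triple if and only if $s$ and $t$ have free slots and the graph obtained from $B(G)$ by deleting these two slots has a perfect matching.
\item[(b)] $G$ is good if and only if every $F\subseteq E$ has at least $|F|$ neighbours in $B(G)$.
\end{itemize}
In particular, there is a polynomial algorithm which, given a 2T-graph and distinct vertices $s,t$, finds an $(s,t)$-triple or decides that there is none.
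\end{theorem}

\begin{proof}
An $(s,t)$-triple uses all edges of $G$, so its associated orientation has the in-degrees of Lemma \ref{lem:local}. Each vertex thus receives an arc from each of its cells, and these arcs are distinct by Lemma \ref{lem:cells}(a). Hence every vertex has at most two cells, and $s,t$ have only one. Match these arcs to the corresponding cell slots, and every other arc to the free slot of its head. This is a perfect matching as in (a).

Conversely, given such a matching, direct each edge towards the vertex to whose slot it is matched. By Lemma \ref{lem:local} this orientation is $(s,t)$-rooted, and Theorem \ref{thm:equiv} gives a triple. This proves (a) and, with Lemma \ref{lem:cells}(c), the algorithmic claim.

The condition in (b) is necessary by (a). If it holds, then by Hall's theorem some matching covers $E$. By Lemma \ref{lem:cells}, every cell slot is adjacent to at least two edges and every edge to at most two cell slots. So by Hall's theorem some matching covers all cell slots. By the Mendelsohn--Dulmage theorem \cite{MD}, a single matching covers both $E$ and all cell slots. As $|E|=2|V|-2$, it misses exactly two slots. These are free and hence belong to distinct vertices, so (a) applies.
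\end{proof}

A graph of maximum degree at most 4 has at most $2|V|$ edges, and thus $O(|V|^2)$ spanning 2T-subgraphs. Trying all of them gives the following.

\begin{corollary}\label{cor:alg}
There is a polynomial algorithm which, given a graph of maximum degree at most 4 and distinct vertices $s,t$, finds an $(s,t)$-triple or decides that there is none.
\end{corollary}

\section{Quartics and graphs of maximum degree 4}\label{sec:four}

The next proof orients an Eulerian graph along prescribed pairs of edges. Kir\'aly and Szigeti \cite{KS} used this device to obtain highly connected orientations of Eulerian graphs.

\begin{theorem}\label{thm:four}
A graph of maximum degree at most 4 is good if and only if it has two edge-disjoint spanning trees.
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency we may assume that the graph is a 2T-graph $G=(V,E)$. Then $\sum_{v\in V}(4-d(v))=4$. Add a vertex $r$ and join it to each $v\in V$ by $4-d(v)$ edges. The resulting graph $G^*$ is 4-regular.

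By Lemma \ref{lem:cells}, we can split the four edges of $G^*$ at each $v\in V$ into two pairs so that every cell at $v$ contains both edges of one of the pairs. Split the four edges at $r$ into two pairs arbitrarily. The pairs decompose $G^*$ into closed trails. Orient each trail cyclically. Then each pair at a vertex consists of one entering and one leaving arc.

Every $v\in V$ now has in-degree 2 and has an in-neighbour in each of its cells. In particular, $v$ receives at most one arc from $r$. So the two arcs leaving $r$ have distinct heads $s,t$. After deleting $r$ we have an orientation of $G$ which is $(s,t)$-rooted by Lemma \ref{lem:local}. Now apply Theorem \ref{thm:equiv}.
\end{proof}

\begin{corollary}\label{cor:quartic}
Every quartic has an $(s,t)$-triple for at least four of the six pairs $\{s,t\}$ of transits.
\end{corollary}

\begin{proof}
In the proof above, the neighbours of $r$ are now the four transits. Let $\pi$ be any of the three partitions of the transits into two pairs, and pair the edges at $r$ according to $\pi$. We obtain a triple whose roots $s,t$ lie in different parts of $\pi$. Reversing all trails gives a triple whose roots are the other two transits. So for every $\pi$ there is a partition different from $\pi$ in which both pairs admit triples. Hence at least two of the three partitions have this property.
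\end{proof}

The number four is best possible, by the quartic constructed in the last section of \cite{BK}.

\section{The general problem is NP-complete}\label{sec:NP}

We use the satisfiability problem in which each clause has at most three literals and each variable occurs exactly twice unnegated and once negated. This is NP-complete by the usual reduction from 3-SAT \cite{Tov}: replace the occurrences of a variable by new variables $x_1,\dots,x_k$, add the clauses $\bar x_i\vee x_{i+1}$ (indices modulo $k$), and exchange a variable with its negation where necessary. We may assume that the formula $\varphi$ is the conjunction of three copies $\varphi_1,\varphi_2,\varphi_3$ of one formula on disjoint sets of variables.

Construct a graph $G_0$ from the following parts.
\begin{itemize}
\item The {\bf spine} has vertices $v_1,\dots,v_m$, where $m$ is large enough for the last item below. The vertices $v_1,\dots,v_4$ form a $K_4$, and for $i\ge5$ the vertex $v_i$ is joined to $v_{i-1}$ and $v_{i-2}$. Put $s=v_1$ and $t=v_2$.
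\item For each variable $x$ there is a {\bf gadget}. It consists of two vertices $u=u_x$, $w=w_x$, two copies $A_x,B_x$ of $K_4$ on $\{a_1,\dots,a_4\}$ and $\{b_1,\dots,b_4\}$, and the edges
\[
ua_1,\quad ub_1,\quad wa_2,\quad wa_3,\quad wb_2,\quad wb_3 .
\]
The vertices $u$ and $w$ are the {\bf ports} of the two unnegated occurrences of $x$, and $a_4$ is the port of the negated occurrence.
\item For each clause there is a vertex, joined by {\bf clause edges} to the ports of its literals.
\item Each $u_x$ is joined to a vertex $v_i$ with $i\ge5$ odd, and each clause vertex to a vertex $v_i$ with $i\ge6$ even, no $v_i$ being used twice. We call these edges {\bf links}.
\end{itemize}
The graph $G_0$ is simple and has maximum degree 5. Let $Z_j$ be the set of gadget vertices and clause vertices belonging to $\varphi_j$.

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $G_0$ has an $(s,t)$-triple.
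\end{lemma}

\begin{proof}
Fix a satisfying assignment. In each gadget contract $A_x$ to a vertex $a$ and $B_x$ to a vertex $b$, so that $wa$ and $wb$ become double edges. The edges leaving $A_x$ have distinct ends in $A_x$, and likewise for $B_x$. So by Lemma \ref{lem:subst} it suffices to find an $(s,t)$-triple of the contracted graph.

List first $v_1,v_3,v_5,\dots$, then the gadgets one after another, then the clause vertices, and finally $\dots,v_6,v_4,v_2$. On $v_1<v_3<v_4<v_2$ use a triple from (\ref{eq:K4}). For $i\ge5$ the vertex $v_i$ lies between $v_{i-1}$ and $v_{i-2}$, and it uses its edges to these two vertices.

In the gadget of $x$, order the vertices from left to right as in the appropriate table and choose the edges shown. Two entries naming the same double edge use different copies of it.
\[
\begin{array}{l|cccc}
x\text{ true} & u & b & w & a\\ \hline
\text{down-edge} & \text{link} & bu & wb & aw\\
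\text{up-edge} & ua & bw & wa & \text{clause edge}
\end{array}
\]
\[
\begin{array}{l|cccc}
x\text{ false} & u & a & b & w\\ \hline
\text{down-edge} & \text{link} & au & bu & wb\\
\text{up-edge} & \text{clause edge} & aw & bw & \text{clause edge}
\end{array}
\]
The clause edges at the ports of true literals are still unused. Each clause vertex takes one of these as its down-edge, and its link as its up-edge.
\end{proof}

\begin{lemma}\label{lem:no}
Suppose that, for some $j$, there is an orientation of $G_0$ in which every non-empty subset of $Z_j$ has at least two in-neighbours. Then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
It suffices to satisfy $\varphi_j$. Make a variable $x$ of $\varphi_j$ false if the clause edge at $a_4$ is directed away from $a_4$, and true otherwise.

Suppose that $x$ is false. Then neither $A_x$ nor $B_x$ can have an in-neighbour other than $u$ and $w$. So both $ua_1$ and $ub_1$ are directed away from $u$. As $u$ has two in-neighbours, its clause edge is directed towards $u$. Next consider $V(A_x)\cup V(B_x)\cup\{w\}$. This set has an in-neighbour other than $u$, and the only edge that can provide one is the clause edge at $w$. So that edge is directed towards $w$.

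It follows that a clause edge is directed towards its clause vertex only if the corresponding literal is true. Each clause vertex in $Z_j$ has two in-neighbours, at most one of which is on the spine. Hence each clause of $\varphi_j$ contains a true literal.
\end{proof}

We now raise the connectivity. Fix $\ell\ge4$ and construct $G_1$ from $G_0$ as follows. Add $\ell-1$ vertices which form, with $s$ and $t$, a complete graph $Q$. For each $p\in V(G_0)\setminus\{s,t\}$ and each $q\in\{s,t\}$ add $\ell$ {\bf $(p,q)$-cliques}. Each of these is a set $C$ of $\ell$ new vertices such that $C\cup\{q\}$ is complete, together with a single edge $py$ for some $y\in C$.

To construct $G_2$ from $G_1$, fix distinct $q_1,q_2,q_3\in V(Q)$. For each $p\in V(G_1)\setminus V(Q)$ and each $i\in\{1,2,3\}$, add a new triangle and join it by a matching to $p,q_i,q_{i+1}$ (indices modulo 3). We say that these cliques and triangles are {\bf attached at $p$}. Both $G_1$ and $G_2$ are simple.

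\begin{lemma}\label{lem:conn}
$G_1$ is 2-connected and $\ell$-edge-connected, and $G_2$ is 3-connected.
\end{lemma}

\begin{proof}
A cut of $G_1$ with fewer than $\ell$ edges splits none of the complete graphs $Q$ and $C\cup\{q\}$, so these all lie on one side. Every other vertex sends $2\ell$ edges to them, so there is no such cut. After one vertex of $G_1$ is deleted, each remaining $p\in V(G_0)\setminus\{s,t\}$ is still connected to the rest of $Q$ through a clique, and each remaining vertex of a $(p,q)$-clique is still connected to $p$ or to $q$. So $G_1$ is 2-connected.

In $G_2$, each $p\in V(G_1)\setminus V(Q)$ has paths to $q_1,q_2,q_3$ that meet only in $p$, one through each triangle attached at $p$. Each vertex of a new triangle has three such paths to $V(G_1)$. As $Q$ is complete, deleting two vertices leaves a connected graph.
\end{proof}

The case $H=K_4$ of the next lemma is treated in \cite{BK}, and the argument is the same.

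\begin{lemma}\label{lem:triangle}
Let $G$ arise from a graph $H$ with property (*) by adding a new triangle and joining it by a matching to three vertices of $H$. Then $G$ has property (*).
\end{lemma}

\begin{proof}
Let $\sigma\ne\tau$ be the desired roots. If both lie in $H$, take a $(\sigma,\tau)$-rooted orientation of $H$, orient the triangle cyclically, and direct the matching towards the triangle. Then (R1) and (R2$'$) hold, and Theorem \ref{thm:equiv} applies.

Otherwise consider $G/H\cong K_4$, with contracted vertex $h$. The three edges at $h$ have distinct ends in $H$. If both roots lie in the triangle, apply Lemma \ref{lem:subst} to a $(\sigma,\tau)$-triple of $G/H$. By symmetry, the remaining case is that only $\tau$ lies in $H$. By (\ref{eq:K4}), $G/H$ has a $(\sigma,h)$-triple in which the down-edge of $h$ ends at a vertex $a\neq\tau$ of $H$. Apply Lemma \ref{lem:subst} with $b=\tau$.
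\end{proof}

\begin{lemma}\label{lem:star}
If $\varphi$ is satisfiable, then $G_1$ and $G_2$ have property (*).
\end{lemma}

\begin{proof}
By Lemma \ref{lem:triangle} it suffices to consider $G_1$. Let $\sigma\ne\tau$ be the desired roots. By Lemma \ref{lem:yes} and Theorem \ref{thm:equiv}, $G_0$ has an $(s,t)$-rooted orientation $D_0$. Orient the edges of $G_0$ other than $st$ as in $D_0$. Give each of the complete graphs $Q$ and $C\cup\{q\}$ a 2-strong orientation, which is possible as they have at least five vertices. For each $(p,q)$-clique $C$, direct $py$ from $y$ to $p$ if $C$ contains $\sigma$ or $\tau$, and from $p$ to $y$ otherwise.

The resulting orientation $D$ satisfies (R1). To check (R2$'$) for $\sigma,\tau$, fix a vertex $z$ and consider paths in $D-z$. Every $p\in V(G_0)\setminus\{s,t,z\}$ reaches $Q-z$: choose $q\in\{s,t\}\setminus\{z\}$ and a $(p,q)$-clique containing none of $\sigma,\tau,z$. A root other than $z$ which lies in a $(p,q)$-clique reaches $q$ if $q\ne z$, and reaches $p$ if $q=z$. Hence, wherever it lies, a root other than $z$ reaches all of the strongly connected digraph $Q-z$.

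By (R2$'$) for $D_0$, all vertices of $G_0-z$ are then reached, since a shortest path from $\{s,t\}\setminus\{z\}$ does not use the edge $st$. Finally, let $C$ be a $(p,q)$-clique. If $q\ne z$, then $C\setminus\{z\}$ is reached from $q$. If $q=z$, then $C$ is reached from a root in $C$ or through the arc from $p$ to $y$. So $D$ is $(\sigma,\tau)$-rooted.
\end{proof}

\begin{lemma}\label{lem:converse}
If one of $G_0,G_1,G_2$ is good, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:equiv}, the graph in question has a $(\sigma,\tau)$-rooted orientation for some $\sigma\ne\tau$. Let $Z_j^+$ consist of $Z_j$, the cliques attached at vertices of $Z_j$, and the triangles attached at vertices of $Z_j$ or of these cliques, as far as they are present. The sets $Z_1^+,Z_2^+,Z_3^+$ are disjoint, so some $Z_j^+$ contains neither $\sigma$ nor $\tau$.

An attached triangle in $Z_j^+$ meets just six edges, and each of its vertices has in-degree at least 2. So its three matching edges are directed towards it. Consequently a $(p,q)$-clique in $Z_j^+$ can have no in-neighbours except $p$ and $q$, and by (R2) its edge $py$ is directed away from $p$. Thus every arc with head in $Z_j$ belongs to $G_0$, and Lemma \ref{lem:no} applies.
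\end{proof}

\begin{theorem}\label{thm:NP}
Fix $\ell\ge4$. It is NP-complete to decide whether a simple graph is good, and also whether it has an $(s,t)$-triple for given $s,t$, within each of the following classes:
\begin{itemize}
\item[(a)] graphs of maximum degree at most 5;
\item[(b)] 2-connected $\ell$-edge-connected graphs;
\item[(c)] 3-connected graphs.
\end{itemize}
In the classes (b) and (c) it is also NP-complete to decide property (*). Each of the three classes contains graphs that are not good.
\end{theorem}

\begin{proof}
The problems are in NP, since a triple, or one triple for each pair of roots, is a certificate. The graphs $G_0,G_1,G_2$ can be constructed in polynomial time and, by Lemma \ref{lem:conn}, lie in the classes (a), (b), (c), respectively. Hardness follows from Lemmas \ref{lem:yes}, \ref{lem:star} and \ref{lem:converse}. An unsatisfiable $\varphi$ gives graphs that are not good.
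\end{proof}

Together with Corollary \ref{cor:main}, this settles every combination of vertex- and edge-connectivity.

\begin{corollary}
Fix positive integers $k$ and $\ell$. If $k\ge4$, or if $k=3$ and $\ell\ge4$, then every $k$-connected $\ell$-edge-connected graph has property (*). In all other cases some of these graphs are not good, and it is NP-complete to recognize the good ones.
\end{corollary}

\section{Remarks and open problems}

The degree bound in Corollary \ref{cor:main}(c) cannot be raised. Let $H$ be a simple 4-regular 4-edge-connected graph on at least 18 vertices. For $i=1,\dots,6$ add a vertex $z_i$ and a copy $X_i$ of $K_4$. Join $z_i$ to three vertices of $X_i$ and to three vertices of $H$, using no vertex of $H$ twice. For $j=1,2,3$ join the fourth vertices of $X_{2j-1}$ and $X_{2j}$ by an edge $e_j$.

This graph $G$ has maximum degree 6. A cut with at most three edges cannot split $H$. It cannot split $X_i$ either, because every vertex of $X_i$ has a neighbour in the connected graph $G-V(X_i)$. Contracting $H$ and each $X_i$ leaves three cycles through a common vertex, each with edge multiplicities $3,3,1,3,3$. So $G$ is 4-edge-connected. For any two roots, some $X_{2j-1}\cup X_{2j}$ contains neither of them, and (R2) requires $e_j$ to be directed into both $X_{2j-1}$ and $X_{2j}$. Hence $G$ is not good.

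Our reduction also shows that the rooted analogue of Theorem \ref{thm:Tho} is hard.

\begin{corollary}
Given a graph and a vertex $r$, it is NP-complete to decide whether some orientation has two internally disjoint directed paths from $r$ to every other vertex.
\end{corollary}

\begin{proof}
Membership in NP is clear. Add to $G_0$ a vertex $r$ and the edges $rs,rt$. If $\varphi$ is satisfiable, take an orientation associated with an $(s,t)$-triple of $G_0$ and direct the new edges away from $r$. For each vertex $v$ of $G_0$, the down-edges give an increasing path from $s$ to $v$ and the up-edges give a decreasing path from $t$ to $v$. These extend to the required paths. Conversely, an orientation as in the statement satisfies (R2$'$) on $G_0$, so Lemma \ref{lem:no} applies.
\end{proof}

By Theorem \ref{thm:2T}, good graphs can be recognized in time $|V|^{O(k+1)}$ when $|E|\le2|V|-2+k$. This suggests the first of the following questions.

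\begin{problem}
Is the recognition of good graphs fixed-parameter tractable in the parameter $|E|-2|V|+2$?
\end{problem}

\begin{problem}
What is the complexity of recognizing good planar graphs?
\end{problem}

\end{document}
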